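\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Closed $G_2$-cobordisms and circle symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donaldson asked whether a closed $SL(3,\C)$-structure can be joined to its
negative by a closed $G_2$-cobordism. For the standard structure on $S^6$ we
settle the equivariant problem: in neither direction is there such a path of
structures with a continuous symmetry. The problem without symmetry remains
open.

For closed $G_2$-structures preserved by a semi-free circle action we also
prove that fillings of round spheres have connected boundary, that exact
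fillings are balls, and that a non-squeezing theorem holds.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we use pseudoholomorphic curves to obstruct closed
$G_2$-structures with prescribed boundary values. Like a symplectic form, a
closed $G_2$-structure is a closed form subject to an open pointwise condition.
Several other structures of this kind satisfy the relative h-principle (Mayther
\cite{Ma}), but it is not known whether closed $G_2$-structures are flexible or
rigid. It is even unknown whether $S^7$ carries one \cite{FF}. We show that a
single circle of symmetries is enough to bring in the rigidity of symplectic
topology.

\subsection{Reversing the standard structure on $S^6$}

Consider $\R^7=\R\times\C^3$ with the 3-form
\[
\varphi_0=dt\wedge\tfrac i2\textstyle\sum dz_j\wedge d\bar z_j
 +\re(dz_1\wedge dz_2\wedge dz_3).
\]
A 3-form on an oriented 7-manifold is \emph{positive}, or a $G_2$-structure, if
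at each point it is equivalent to $\varphi_0$ by an oriented isomorphism. Its
restriction to a hypersurface is \emph{definite}, that is, the real part of a
complex volume form.

Following Donaldson \cite{Do}, a \emph{closed $G_2$-cobordism} from $\rho_0$ to
$\rho_1$ on an oriented 6-manifold $N$ is a path $(\rho_r)_{r\in[0,1]}$ of
closed definite forms for which there are 2-forms $\omega_r$ making
$dr\wedge\omega_r+\rho_r$ closed and positive on $[0,1]\times N$. Donaldson
observes that $\rho$ and $-\rho$ are always homotopic through definite forms,
and asks whether there is a closed $G_2$-cobordism from $\rho$ to $-\rho$, or
from $-\rho$ to $\rho$.

The basic case is $\sigma:=\varphi_0|_{S^6}$. A cobordism from $\sigma$ to
$-\sigma$ could be capped with two balls to give a closed $G_2$-structure on
$S^7$. A cobordism from $-\sigma$ to $\sigma$ would be a neck joining two
Euclidean ends, with which one could form connected sums.

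\begin{thm}\label{thm:main}
Suppose $(\rho_r)$ is a closed $G_2$-cobordism on $S^6$ from $\sigma$ to
$-\sigma$, or from $-\sigma$ to $\sigma$. Then no non-zero vector field on
$S^6$ preserves all the $\rho_r$.
\end{thm}

The first direction follows from the integral identity with which Podest\`a and
Raffero \cite{PR} exclude continuous symmetries of exact $G_2$-structures on
closed manifolds. That identity is consistent with the existence of a neck, so
the content of the theorem lies in the second direction.

\subsection{Fillings of the round sphere}

A non-trivial circle action is \emph{semi-free} if it is free away from its
fixed points. For such actions we need no assumption on the topology.

\begin{thm}\label{thm:fill}
Let $W$ be a compact connected 7-manifold with non-empty boundary, and
$\varphi$ a closed $G_2$-structure on $W$ preserved by a semi-free circle
action. Suppose that each oriented component of $(\partial W,\varphi)$ is
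isomorphic to $(S^6,c\sigma)$ for some $c>0$.
\begin{enumerate}
\item $\partial W$ is connected.
\item If $\varphi$ is exact then $W$ is diffeomorphic to the ball.
\end{enumerate}
\end{thm}

These are $G_2$ counterparts of theorems of McDuff and of
Eliashberg--Floer--McDuff \cite{Mc}.

\subsection{Non-squeezing and the extension problem}

Let the circle act on $\C^3$ with weights $(1,-1,0)$, and set
$\mu=\frac12(|z_1|^2-|z_2|^2)$.

\begin{thm}\label{thm:squeeze}
Let $M$ be a connected 7-manifold with a closed $G_2$-structure preserved by a
semi-free circle action. Suppose that $M$ is obtained from $(\R^7,\varphi_0)$ by
equivariantly replacing a compact domain in $\{t^2+\mu^2<\ell^2\}$ with a
compact manifold $K$. If the flat ball of radius $R$ about the origin embeds
equivariantly in $K$, preserving the 3-forms, then $R^3\le8\ell^2$.
\end{thm}

An invariant closed definite form on $S^6$ can only extend to an invariant
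closed $G_2$-structure on the ball if two integrals $v_1,v_2$ are positive
(\S\ref{ss:int}). These inequalities are far from sufficient.

\begin{thm}\label{thm:ext}
There are invariant closed definite forms $\rho$ on $S^6$, homotopic to $\sigma$
through such forms and with $v_1(\rho)$ and $v_2(\rho)$ arbitrarily large, that
do not bound any compact manifold with a closed $G_2$-structure preserved by a
semi-free extension of the action.
\end{thm}

\subsection{Related work}

If $\xi$ generates the action, then $i_\xi\varphi$ descends to a symplectic form
on the quotient of the free locus. This is the starting point of
Apostolov--Salamon \cite{AS}, and the picture of a codimension 4 fixed set as a
Lagrangian in the quotient appears in Atiyah--Witten \cite{AW}. With larger
symmetry groups, cobordisms and closed $G_2$-structures have been studied by
Donaldson \cite{Do}, Chihara \cite{Ch} and Yao--Zhou \cite{YZ}.

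Our holomorphic curve argument is that of Gromov \cite{Gr} and McDuff \cite{Mc}.
The work lies in producing a smooth symplectic manifold to apply it to. For a
general circle in $G_2$, the quotient has lines of conical singularities that
are not orbifold points. We remove them by a fibrewise blow-up whose complex
structure varies along an associative submanifold, a device that
Joyce--Karigiannis \cite{JK} use to resolve $G_2$-orbifolds.

\subsection{Further problems}

We do not answer Donaldson's question for paths without symmetry, nor decide
whether the non-equivariant relative h-principle holds. In their natural almost
complex structure, holomorphic curves in the quotient correspond to invariant
associative submanifolds. Removing the symmetry by this route would therefore
need a compactness theory for associatives. A more accessible problem is to
extend Theorem \ref{thm:fill} to all circle actions.

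\subsection*{Organisation}
Section \ref{s:prelim} describes the flat quotients and the symplectic input.
Section \ref{s:semi} treats semi-free actions and proves Theorems
\ref{thm:fill}--\ref{thm:ext}. Section \ref{s:gen} deals with the remaining
circles and completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Gluing}

For $\rho$ definite, $dr\wedge\omega+\rho$ is positive exactly when the
$(1,1)$-part of $\omega$ is positive \cite{Do}. This is an open convex condition
on $\omega$. In particular, if a compact group preserves every $\rho_r$ in a
cobordism, then the $\omega_r$ can be made invariant by averaging. Convexity
also gives an equivariant version of Donaldson's gluing result.

\begin{lem}\label{lem:glue}
Suppose that two manifolds with circle-invariant closed $G_2$-structures are
glued equivariantly along compact boundary components, compatibly with the
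orientations and the boundary 3-forms. Then the union has an invariant closed
$G_2$-structure that agrees with the given ones outside any prescribed
neighbourhood of the seam.
\end{lem}

\begin{proof}
In invariant collars the forms are $dr\wedge\omega_r+\rho_r$, where $\omega_r$
may jump at $r=0$. With $\beta_r=\int_0^r\omega$, both are given by
$\rho_0+d\beta$. Replace $\beta$ by $\beta+\chi(r)(k_\delta*\beta-\beta)$, where
$k_\delta$ is a mollifier in $r$ and $\chi$ is a cut-off equal to 1 near 0. For
small $\delta$ the new $\rho_r$ is uniformly close to the old one. The new
$\omega_r$ is uniformly close to the old one for $|r|\ge\delta$, and to the
segment between the two one-sided limits for $|r|\le\delta$. Hence the new form
is positive.
\end{proof}

\subsection{Circles in $G_2$}\label{ss:flat}

The form $\sigma$ determines the complex volume form $\Omega$ of the nearly
K\"ahler structure on $S^6$. Since $d\im\Omega$ is a fixed non-zero multiple of
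the square of the Hermitian form, $\sigma$ also determines the metric. So any
connected group preserving $\sigma$ acts through $G_2$.

Every circle subgroup of $G_2$ is conjugate to one acting on $\C^3$ with weights
\[
(a,b,-n),\qquad a\ge1,\quad b\ge0,\quad\gcd(a,b)=1,\quad n=a+b.
\]
It is semi-free if and only if $b=0$. Let $\xi$ be the generator, and put
\[
\mu=\tfrac12(a|z_1|^2+b|z_2|^2-n|z_3|^2),\qquad
\Theta=i_\xi(dz_1\wedge dz_2\wedge dz_3).
\]
Then
\begin{equation}\label{eq:flat}
i_\xi\varphi_0=dt\wedge d\mu+\re\Theta .
\end{equation}

In the semi-free case we reorder the weights as $(1,-1,0)$. Then
$\Theta=dw\wedge dz_3$ for $w=iz_1z_2$, and $(t,\mu,w,z_3)$ identifies
$\R^7/S^1$ with the standard symplectic $\R^2\times P$, where $P:=\C^2$. Writing
$x=(t,z_3)$ and $p=(\mu,w)$, the fixed set is the Lagrangian $\{p=0\}$, and the
ball of radius $R$ has image
\begin{equation}\label{eq:ball}
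\{|x|^2+2|p|<R^2\}\supset\{|x|<R/2,\ |p|<R^2/4\}.
\end{equation}
Rescaling $x$ and $p$ inversely shows that this contains a symplectic ball of
squared radius $R^3/8$.

When $b\ge1$, complexify the action and set
\[
P:=\big((\C^2\setminus0)\times\C\big)/\C^*,\qquad C:=\{z_3=0\}\subset P .
\]
This K\"ahler orbifold is the total space of $\mathcal O(-n)$ over the weighted
projective line $C$. It has at most two singular points, of orders $a$ and $b$,
and $C\cdot C=-n/ab$. The form $\Theta$ descends to a holomorphic symplectic
form on $P$. Normalising $z_3=1$ gives coordinates $y$ that identify
$P\setminus C$ with $(\C^2\setminus0)/\Z_n$, in which
$\Theta=-in\,dy_1\wedge dy_2$. Every complex linear automorphism of $\C^2$
commuting with $\Z_n$ lifts to $P$: for $n\ge3$ it is diagonal, and for $n=2$ we
have $a=b$.

The function $\mu$ is strictly increasing along each non-trivial orbit of
$\R_+\subset\C^*$. Considering its range on each orbit gives open embeddings
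\begin{align}
\{(z_1,z_2)\ne0\}/S^1&\;\cong\;(\R^2\times P)\setminus(\{\mu\le0\}\times C),
\label{eq:plus}\\
\{z_3\ne0\}/S^1&\;\cong\;
(\R^2\times\C^2/\Z_n)\setminus(\{\mu\ge0\}\times0).\label{eq:minus}
\end{align}
By \eqref{eq:flat}, both are symplectic for the product forms on the right.

\subsection{Two integrals}\label{ss:int}

Let $\rho=d\beta$ be an invariant form on $S^6$, with $\beta$ invariant. Set
\[
v_2(\rho)=-\int_{S^6}i_\xi\beta\wedge i_\xi\rho\wedge\rho .
\]
If the action is semi-free, let $v_1(\rho)$ be the integral of $\beta$ over the
fixed 2-sphere. Neither number depends on $\beta$, because $H^2(S^6)=0$.

For an invariant exact $G_2$-structure $\varphi=d\beta$ we have
\begin{equation}\label{eq:pr}
-d(i_\xi\beta\wedge i_\xi\varphi\wedge\varphi)
=(i_\xi\varphi)^2\wedge\varphi=6|\xi|^2\vol .
\end{equation}
So if $\rho$ extends to an invariant closed $G_2$-structure on the ball, then
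$v_2(\rho)=6\int|\xi|^2>0$, while $v_1(\rho)$ is the volume of the fixed set.

\subsection{The symplectic input}\label{ss:symp}

We write $S^2(A)$ for a sphere of area $A$, and $B^{2k}(R)$ for the standard
symplectic ball of radius $R$. The following is a form of Gromov's argument
\cite{Gr}.

\begin{prop}\label{prop:gromov}
Let $X$ be a closed connected symplectic 6-manifold containing disjoint
symplectic copies of $S^2(A)\times B^4(\Lambda)$ and $B^6(R)$. If
$\pi\Lambda^2>A$ then $\pi R^2\le A$.
\end{prop}

\begin{proof}
After shrinking the radii slightly, choose a compatible $J$ that is standard on
both regions. Let $S=S^2\times0$, and consider a stable $J$-holomorphic sphere
in the class $[S]$ through a point of $S$. A component that meets $S$ without
lying in it projects to a proper non-constant curve through $0\in B^4(\Lambda)$.
It then has area at least $\pi\Lambda^2>A$, which is impossible. So the stable
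curve is $S$ itself, which is regular since its normal bundle is trivial.

Thus the genus 0 Gromov--Witten invariant of $[S]$ with one point constraint is
1; see \cite{MS}, noting that symplectic 6-manifolds are semipositive. Hence a
stable $J$-curve of area $A$ passes through the centre of $B^6(R)$, and
monotonicity gives $\pi R^2\le A$.
\end{proof}

We will apply this after \emph{closing the ends} of a non-compact space, as
follows. Suppose an end is the complement in $\R^2\times P$ of a compact subset
of $B^2(\ell)\times P$. At infinity, $(P,\re\Theta)$ is the flat cone over a
contact lens space or sphere. Every contact 3-manifold has a smooth concave
symplectic filling \cite{EH}. So any compact part of $P$ embeds in a closed
symplectic orbifold $\bar P$ with no further singular points. Embed $B^2(\ell)$
in $S^2(\pi\ell^2)$, and replace the end by the complement of the same compact
set in $S^2(\pi\ell^2)\times\bar P$.

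For fixed $\ell$, we can arrange that the result contains
$S^2(\pi\ell^2)\times B^4(\Lambda)$ with $\Lambda$ as large as we like, lying
over a region of $P$ as remote as we like. If we increase $\ell$ too, it
contains arbitrarily large balls.

\section{Semi-free actions}\label{s:semi}

In this section $(M,\varphi)$ is a connected manifold with a closed
$G_2$-structure preserved by a semi-free circle action. We assume that outside a
compact set it is a finite union of Euclidean ends. By \S\ref{ss:flat}, the
weights at every fixed point are $(1,-1,0)$. So the fixed set $L$ is a
3-manifold on which $\varphi$ is a volume form. Let $Z=M/S^1$.

On the free locus, $\xi^\perp$ carries an $SU(3)$-structure whose Hermitian form
is proportional to $i_\xi\varphi$, and whose complex volume form has real part
$\varphi|_{\xi^\perp}$. Thus the closed basic form $i_\xi\varphi$ is symplectic
on $Z\setminus L$.

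\subsection{The quotient}

\begin{lem}\label{lem:quot}
$Z$ has a smooth structure and a symplectic form $\omega$ for which $L$ is
Lagrangian. The form $\omega$ equals $i_\xi\varphi$ outside a small
neighbourhood of $L$. It can be taken to agree with the model of
\S\ref{ss:flat} on the ends, and on any given compact set near which $\varphi$
is flat. If $\varphi$ is exact, then $\omega$ has a primitive vanishing on $L$.
\end{lem}

\begin{proof}
Identify a neighbourhood of $L$ with part of the normal bundle $\nu$ by the
exponential map, and let $E$ be the Euler field. Define
\[
m\colon\nu\to T^*L,\qquad m(y)(v)=\tfrac12\varphi_x(\xi_y,y,v)
\quad(y\in\nu_x,\ v\in T_xL).
\]
On each fibre this is the map $(\mu,w)$ of the flat model, up to a linear
isomorphism. So it induces a homeomorphism $\nu/S^1\to T^*L$ that is a
diffeomorphism off the zero section. We use it to define the smooth structure.

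Expand $i_\xi\varphi$ into homogeneous parts under dilation of $\nu$. The part
of degree 0 vanishes. So do the odd parts, because $-1\in S^1$ acts as $-1$ on
$\nu$. The part $\omega_2$ of degree 2 satisfies
$\frac12i_E\omega_2=m^*\lambda_{can}$, and hence
$\omega_2=d(m^*\lambda_{can})$. The radial homotopy operator now gives
\[
i_\xi\varphi=d\lambda_{can}+d\gamma,
\]
where $\gamma$ is smooth on $\nu$, basic, and has no parts of degree less than
4. It vanishes on the normal discs near which $\varphi$ is flat.

In cotangent coordinates $(x,p)$ write $\gamma=\sum f_idx_i+\sum g_idp_i$. Since
$|p|$ is comparable to $|y|^2$,
\[
f,\ \partial_xf=O(|p|^2),\qquad
g,\ \partial_xg,\ \partial_pf=O(|p|),\qquad \partial_pg=O(1).
\]
Let $\chi=\chi(|p|/\epsilon)$ vanish near $L$ and equal 1 for $|p|\ge\epsilon$.
Then $\chi\gamma$ satisfies the same estimates, uniformly in $\epsilon$. So
$\omega:=d\lambda_{can}+d(\chi\gamma)$ is smooth and
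\begin{equation}\label{eq:blocks}
\omega=d\lambda_{can}+O(|p|^2)\,dx\,dx+O(|p|)\,dx\,dp+O(1)\,dp\,dp .
\end{equation}
On $|p|\le2\epsilon$, in the coframe $(\epsilon^{1/2}dx,\epsilon^{-1/2}dp)$,
this is an $O(\epsilon)$ perturbation of the standard form. It is therefore
symplectic for small $\epsilon$.

Finally, suppose $\varphi=d\beta$ with $\beta$ invariant. Then $-i_\xi\beta$ is
a basic primitive of $i_\xi\varphi$ that vanishes along $L$. Near $L$ it equals
$\lambda_{can}+\gamma+dh$ for an invariant function $h$. Replace it there by
$\lambda_{can}+\chi\gamma+d(\chi h)$.
\end{proof}

\begin{lem}\label{lem:maslov}
For small $\epsilon$, the Maslov class of $L$ in $(Z,\omega)$ vanishes.
\end{lem}

\begin{proof}
The horizontal distribution of the Levi-Civita connection on $T^*L$ is
Lagrangian for $d\lambda_{can}$ and has slope $O(|p|)$. By \eqref{eq:blocks} and
the implicit function theorem, an $O(|p|^2)$ correction makes it into an
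$\omega$-Lagrangian distribution $H$ on $\{|p|\le2\epsilon\}$ extending $TL$.
Along $|p|=2\epsilon$, the lift of $H$ to $\xi^\perp$ makes an angle
$O(\epsilon^{1/2})$ with $TL$. Hence $\varphi$ is positive on this lift. In
other words, the complex volume form on $Z\setminus\{|p|<2\epsilon\}$ has
positive real part on $H$.

As $L$ has codimension 3, any class in $H_2(Z,L)$ is represented by a surface in
$Z\setminus\{|p|<2\epsilon\}$ together with a radial collar. Its Maslov index is
twice the winding number of the volume form on $H$ along the boundary of the
surface, which is zero.
\end{proof}

\subsection{Ends and balls}

\begin{proof}[Proof of Theorem \ref{thm:fill}(1)]
By \S\ref{ss:flat}, the action on each boundary component is linear. Attach
Euclidean ends using Lemma \ref{lem:glue}, and form $(Z,\omega)$. Suppose there
are at least two ends, and close them all as in \S\ref{ss:symp}. We can make the
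first contain $S^2(A)\times B^4(\Lambda)$ with $\pi\Lambda^2>A$, and the second
contain $B^6(\Lambda)$. This contradicts Proposition \ref{prop:gromov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squeeze}]
Shrink the flat ball slightly, and apply Lemma \ref{lem:quot}. The resulting $Z$
is obtained from $\R^2\times\C^2$ by replacing a compact subset of
$B^2(\ell)\times\C^2$. By \eqref{eq:ball}, the new part contains a symplectic
ball of squared radius arbitrarily close to $R^3/8$. Close the end with
$A=\pi\ell^2$, and apply Proposition \ref{prop:gromov}.
\end{proof}

\subsection{Exact fillings}

We use two results about a Liouville filling of the standard contact sphere.
First, it is diffeomorphic to the ball \cite[Theorem 1.5]{Mc}. Second, any exact
Lagrangian filling in it of the standard Legendrian sphere, with vanishing
Maslov class, is a homology ball (Kim--Kwon \cite{KK}).

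\begin{proof}[Proof of Theorem \ref{thm:fill}(2)]
Attach a Euclidean end to obtain $M\simeq W$, on which $\varphi$ is still exact.
Since $\varphi|_L$ is a volume form, $L$ has no closed components. It has just
one end, so it is connected.

Truncate $Z$ along a large round sphere in its end. After changing the primitive
by an exact form, $Z$ becomes a Liouville filling of the standard $S^5$, and $L$
an exact filling of the standard Legendrian $S^2$. By Lemma \ref{lem:maslov} and
the two results above, $Z$ is contractible and $L$ is acyclic. The Gysin
sequence
\[
\cdots\to H^k(Z;\Z)\to H^k(M;\Z)\to H^{k-1}(Z,L;\Z)\to\cdots
\]
shows that $M$ is acyclic. As $Z\setminus L$ is simply connected, $\pi_1(M)$ is
generated by an orbit, and orbits contract to fixed points. So $W$ is
contractible with boundary $S^6$, and is a ball by the h-cobordism theorem.
\end{proof}

\subsection{Forms that do not extend}

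\begin{proof}[Proof of Theorem \ref{thm:ext}]
For small $\delta>0$ let
\[
G=\{t^2+\mu^2+\delta(t^2+|z|^2)\le1\}.
\]
This is an invariant star-shaped domain in $\{t^2+\mu^2<1\}$. Let $T_R$ be the
union of the ball of radius $R$ about the origin and a thin round tube along the
positive real $z_3$-axis, running from the ball to $\partial G$.

Attach $T_R$ abstractly to the exterior of $G$, along the mouth of the tube
only, and round the corners invariantly. The result $U_R$ is a manifold with
boundary $S^6$, equivariantly immersed in $\R^7$. Let $\rho$ be the pull-back of
$\varphi_0$ to $-\partial U_3$. Shrinking $R$, retracting the tube and then
deforming $G$ radially gives a homotopy from $\rho$ to $\sigma$ through
invariant closed definite forms.

By Stokes' theorem, $v_1(\rho)$ is the volume of the fixed set in $G$ minus that
in $T_3$. Likewise $v_2(\rho)=6\int_G|\xi|^2-6\int_{T_3}|\xi|^2$. In both cases
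we ignore the arbitrarily small effect of the rounding. If the tube is thin
enough, both numbers tend to infinity as $\delta\to0$.

If $\rho$ bounded some $W$ as in the statement, then Lemma \ref{lem:glue} would
make $W\cup U_3$ satisfy the hypotheses of Theorem \ref{thm:squeeze} with
$\ell=1$ and any $R<3$. This is impossible for $R>2$.
\end{proof}

\section{General circle actions}\label{s:gen}

We now prove Theorem \ref{thm:main}. Suppose a non-zero vector field preserves
all the $\rho_r$. The closure of its flow is a torus in $G_2$, so some circle in
$G_2$ preserves the path. After averaging, it preserves the closed
$G_2$-structure on $[0,1]\times S^6$.

By \eqref{eq:pr}, $v_2(\rho_1)>v_2(\rho_0)$. Since
$v_2(-\sigma)=-v_2(\sigma)<0$, the cobordism must go from $-\sigma$ to $\sigma$.
The antipodal map reverses both $\sigma$ and the orientation of $S^6$, and it
commutes with the action. We can therefore attach a Euclidean end on each side.
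This gives an invariant closed $G_2$-structure $\varphi$ on $M=\R\times S^6$.

Theorem \ref{thm:fill} rules out the semi-free case, so the weights are
$(a,b,-n)$ with $a,b\ge1$. Let $Q\cong\R\times S^2$ and $D\cong\R\times S^4$ be
the submanifolds of $M$ given by $z_1=z_2=0$ and by $z_3=0$. Their intersection
is the fixed set of the circle, a pair of lines. The stabiliser at the other
points of $Q$ is $\Z_n$, and $\Sigma:=Q/S^1$ is a strip bounded by the two
lines. Away from the lines, $i_\xi\varphi$ defines an orbifold symplectic form
$\omega$ on $M/S^1$. Our task is to replace $\Sigma$ by a family of copies of
$C$.

\subsection{Flattening along the fixed lines}

Call a chart \emph{flat} if it identifies $\varphi$ and the action with those of
the model in \S\ref{ss:flat}, and takes $Q$ and $D$ to the corresponding linear
subspaces. The two ends have flat charts.

The centraliser of the circle in $G_2$ is connected. So it fixes $\partial_t$,
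and acts on $\C^3$ through $SU(3)$, preserving the weight spaces. Transition
maps between flat charts are locally compositions of such maps with translations
in $t$. They therefore respect \eqref{eq:plus} and \eqref{eq:minus}.

\begin{lem}
After a compactly supported change of $\varphi$, the fixed lines are covered by
flat charts.
\end{lem}

\begin{proof}
Along each line choose $G_2$-frames that identify the isotropy representation
with the model. Since the centraliser is connected, they can be taken to be the
Euclidean frames on both ends. Choose an auxiliary warped product metric on
$\R\times S^6$ that is Euclidean on the ends. Both $Q$ and $D$ are totally
geodesic for it.

The frames, the $\varphi$-arclength along the line and the auxiliary exponential
map give equivariant coordinates $(t,z)$. In these, $Q$ and $D$ are linear and
$\varphi-\varphi_0=O(|z|)$. The radial homotopy operator gives
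$\varphi-\varphi_0=d\gamma$, where $\gamma=O(|z|^2)$ is invariant and vanishes
on the ends. Cutting off $\gamma$ at radius $\epsilon$ changes $\varphi$ by
$O(\epsilon)$, so preserves positivity.
\end{proof}

Choose closed discs $\Sigma'\subset\operatorname{int}\Sigma''$ in
$\operatorname{int}\Sigma$, so large that flat charts cover the closure of
$\Sigma\setminus\Sigma'$. In each flat chart, delete $\Sigma$ and fill in the
missing part of $\{\mu\le0\}\times C$ in \eqref{eq:plus}. The result is an open
subset of $\R^2\times P$, and $\omega$ extends to it as the product form. This
removes the conical singularities along $\partial\Sigma$. It also turns each end
into the complement of a compact set in $\R^2\times P$.

\subsection{Extending across the disc}\label{ss:disc}

Being the fixed set of $\Z_n$, the submanifold $Q$ is associative. So the forms
$i_v\varphi$, for $v\in TQ$, give its normal spaces a hyperk\"ahler structure. A
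unit vector $u\in TQ$ determines a complex structure $I_u$ with K\"ahler form
$i_u\varphi$. For $v\perp u$, the form $i_v\varphi$ is the real part of a
$(2,0)$-form.

In the flat charts take $u=\partial_t$, which is orthogonal to $\xi$. Because
closed hemispheres are contractible, $u$ extends over $\Sigma'$ to an invariant
unit vector field with
\[
\alpha:=\langle u,\xi\rangle\ge0 .
\]
Choose a lift of $\Sigma''$ to $Q$, and a $\Z_n$-equivariant unitary
trivialisation of the normal bundle along it with respect to $I_u$. Choose also
a tubular neighbourhood that agrees with the linear fibration \eqref{eq:minus}
over $\Sigma''\setminus\Sigma'$. This identifies a neighbourhood of $\Sigma''$
with part of $\Sigma''\times\C^2/\Z_n$.

Replace the fibre $\C^2/\Z_n$ by $P$. Over $\Sigma''\setminus\Sigma'$ this
agrees with the filling already made, since the transition maps lift to $P$.
Finally, close the two ends as in \S\ref{ss:symp}. We obtain a closed connected
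orbifold $X$ whose singular set consists of disjoint closed surfaces, each with
constant isotropy $\Z_a$ or $\Z_b$. We arrange that $X$ contains disjoint copies
of
\begin{equation}\label{eq:regions}
S^2(A)\times B^4(\Lambda)\quad\text{and}\quad B^6(\Lambda),
\qquad\pi\Lambda^2>A,
\end{equation}
one in each closed end, lying over regions of $P$ far from $C$.

So far $\omega$ is a symplectic form on $X\setminus(\Sigma'\times C)$. Expand it
into homogeneous parts under dilation of the fibre coordinate $y$. The part of
degree 0 is an area form $\omega_\Sigma$ on $\Sigma''$. The part of degree 1
vanishes, since $\Z_n$ preserves no non-zero linear function. If $\omega_2$ is
the part of degree 2 and $E$ the Euler field, then
\[
\omega=\omega_\Sigma+d\lambda+d\gamma,\qquad
\lambda=\tfrac12i_E\omega_2,\quad\gamma=O(|y|^2),\quad d\gamma=O(|y|).
\]
Here $\gamma=0$ over $\Sigma''\setminus\Sigma'$. Cutting off $\gamma$, we may
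assume that $\omega=\omega_\Sigma+d\lambda$ for small $|y|$.

On the fibre over $x\in\Sigma''$ we have
\[
d\lambda=\re\Theta_x+\alpha(x)\,\omega_{\C^2},
\]
where $\omega_{\C^2}$ is the flat K\"ahler form and $\Theta_x$ is a complex
multiple of $\Theta$. Since $\xi\ne0$, the quantities $\Theta_x$ and $\alpha(x)$
never vanish together. The first term extends smoothly over $C$, but the second
does not.

\subsection{A symplectic form on $X$}

\begin{prop}\label{prop:X}
$X$ has a symplectic form that equals $\omega$ on the regions
\eqref{eq:regions}.
\end{prop}

\begin{proof}
We first modify the form on the fibres, and then apply a version of Thurston's
construction \cite{Th}.

\emph{The fibres.} Let $\chi(|y|)$ be a non-decreasing function that vanishes
exactly for $|y|\le\frac12$ and equals 1 for $|y|\ge\frac34$. Then
$\omega'=d(\frac12\chi\,i_E\omega_{\C^2})$ is a smooth semipositive $(1,1)$-form
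on $P$, and it is positive for $|y|>\frac12$. Using a partition of unity, choose
a smooth 1-form $\tilde\lambda$ on $\Sigma''\times P$ that restricts to
\[
\tfrac12\re i_E\Theta_x+\tfrac12\alpha(x)\chi\,i_E\omega_{\C^2}
\]
on each fibre. We require it to equal $\lambda$ where $|y|\ge1$ and over
$\Sigma''\setminus\Sigma'$. This is consistent, because over
$\Sigma''\setminus\Sigma'$ we have $\alpha=0$ and $\lambda$ already extends
smoothly.

Let $\kappa_P$ be a closed $(1,1)$-form on $P$ that is supported in $\{|y|<1\}$
and K\"ahler on $\{|y|\le\frac34\}$. To construct it, note that a K\"ahler form
on $P$ defines a closed positive current on $\C^2$. This has a $\Z_n$-invariant
potential, smooth away from 0, which we cut off.

Set $\eta_{x,\epsilon}=\re\Theta_x+\alpha(x)\omega'+\epsilon\kappa_P$. By type
considerations,
\[
\eta_{x,\epsilon}^2=(\re\Theta_x)^2+(\alpha(x)\omega'+\epsilon\kappa_P)^2 .
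\]
Where $\alpha$ is bounded below, the $(1,1)$-form in the second term is positive
for small $\epsilon>0$. Where $|\Theta_x|$ is bounded below, the sum is positive
for $\epsilon=0$, and so for all small $\epsilon$. By compactness we can fix
$\epsilon>0$ such that $\eta_{x,\epsilon}$ is symplectic for every
$x\in\Sigma''$, and $\eta_{x,\epsilon'}$ is symplectic for every
$\epsilon'\in[0,\epsilon]$ and $x\notin\operatorname{int}\Sigma'$.

\emph{The neighbourhood of $\Sigma''\times C$.} Let
$\psi\colon\Sigma''\to[0,1]$ vanish on $\Sigma'$ and equal 1 near
$\partial\Sigma''$. For $0<s\le\tau_0$ put
\[
\tau=s(1-\psi)+\tau_0\psi,\qquad F(x,y)=(x,\tau(x)y),
\]
and define $\omega_s$ on $V=\Sigma''\times\{|y|\le2\tau_0\}$ by
\begin{equation}\label{eq:thurston}
F^*\omega_s=\omega_\Sigma+d(\tau^2\tilde\lambda)+\epsilon s^2\kappa_P .
\end{equation}
Since $\lambda(E)=0$, we have $F^*\lambda=\tau^2\lambda$. So for small $\tau_0$,
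the right-hand side of \eqref{eq:thurston} equals $F^*\omega$ where $|y|\ge1$.

On the compact set $\Sigma''\times\{|y|\le1\}$, the fibre part of
\eqref{eq:thurston} is $\tau^2\eta_{x,\epsilon s^2/\tau^2}$. By the choice of
$\epsilon$, this is $\tau^2$ times a uniformly non-degenerate form. The mixed
part is $O(\tau\tau_0)$ and the base part is $\omega_\Sigma+O(\tau_0^2)$, with
constants independent of $s$. After rescaling the fibre directions by
$\tau^{-1}$, the form is thus an $O(\tau_0)$ perturbation of a uniformly
non-degenerate one. Fix $\tau_0$ so small that $\omega_s$ is symplectic on $V$
for every $s\in(0,\tau_0]$.

Near $\partial V$ we have $\omega_s=\omega+\epsilon s^2\kappa_V$, where
$\kappa_V$ is the pull-back of $\kappa_P$ by $(x,y)\mapsto y/\tau_0$. Note that
$\kappa_V$ does not depend on $s$.

\emph{The global extension.} We claim that $\kappa_V$ extends to a closed form
$\kappa$ on $X$ that vanishes on \eqref{eq:regions}. In a flat chart,
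\eqref{eq:plus} takes $(D\setminus Q)/S^1$ to $\{\mu>0\}\times C$, and the locus
that we filled in is $\{\mu\le0\}\times C$. Hence $(D\setminus Q)/S^1$, the
copies of $C$ over $\Sigma$, and those in the closed ends fit together to form a
closed suborbifold $\bar D\subset X$ of codimension 2.

The coordinate $z_3$ on $S^6$ coorients $D$. In each flat chart this agrees with
the complex coorientation of $C$ in $P$, because for both the circle acts on the
normal line with weight $-n$. So $\bar D$ is cooriented. Its Thom class
evaluates on $C$ as $-n/ab\ne0$. Since $V$ retracts to $C$, a multiple of a Thom
form is cohomologous on $V$ to $\kappa_V$. Correcting it by an exact form
supported near $V$ proves the claim.

Now set $\omega_s=\omega+\epsilon s^2\kappa$ on
$X\setminus\operatorname{int}V$. This set is compact and $\omega$ is symplectic
on it, so $\omega_s$ is symplectic on all of $X$ for small $s$.
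\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

Mu\~noz and Rojo \cite{MR} prove that a closed symplectic orbifold whose
singular set is a disjoint union of submanifolds with constant isotropy has a
symplectic resolution, which is an isomorphism outside an arbitrarily small
neighbourhood of the singular set. Applying this to the orbifold of Proposition
\ref{prop:X} gives a closed connected symplectic 6-manifold containing the two
regions \eqref{eq:regions}. That contradicts Proposition \ref{prop:gromov}, and
the proof is complete.\qed

\end{document}
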